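\documentclass[reqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\matr}[4]{\begin{pmatrix}{#1}&{#2}\\{#3}&{#4}\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the invariant ideals of the Iwasawa algebra of $\cO_F$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cO_F$ be the ring of integers of a $p$-adic field and $E$ any field of characteristic $p$. Hu, Morra and Schraen proved that an ideal of $E[[\cO_F]]$ preserved by an open subgroup of $\cO_F^\times$ is zero or open. We give a short elementary proof. A non-open ideal vanishes at a nontrivial character with values in a valued field, and hence on the whole orbit of that character. Linear combinations of the characters in the orbit approximate the indicator function of any ball of $\cO_F$, which forces the ideal to be zero.
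\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime, $F/\Q_p$ a finite extension with ring of integers $\cO_F$, and $E$ a field of characteristic $p$. Consider the subgroups
\[
U=\matr1{\cO_F}01,\qquad \Gamma=\matr{1+p\cO_F}001
\]
of $\GL_2(F)$. Every smooth $E$-representation of $\GL_2(F)$ is a module over the Iwasawa algebra $E[[U]]$, and one would like to know when this module is faithful. Its annihilator is stable under conjugation by $\Gamma$. Hu, Morra and Schraen settled the question for irreducible representations by means of the following theorem \cite[Th\'eor\`emes 1.1 and 3.1]{HMS}.

\begin{thm}\label{thm-intro}
An ideal of $E[[U]]$ that is stable under an open subgroup of $\Gamma$ is either zero or open.
\end{thm}

The purpose of this note is to give a simpler proof, valid for all $p$, $F$ and $E$.

The proof in \cite{HMS} builds on \cite{AWZ} and \cite{AW}. After a reduction to prime ideals, it approximates the action of $\Gamma$ by derivations, isolates partial derivatives through degree estimates for minors of Vandermonde type, and then applies a control criterion along a tower of subgroups of $U$. Ardakov \cite[Corollary 8.1]{Ard} treats more general rationally irreducible actions, using valuations, Mahler expansions of automorphisms and a control theorem. For algebraically closed $E$, the case of prime ideals also follows from Chai's rigidity theorem for $p$-divisible formal groups \cite{Chai}, which rests on an identity principle for power series under high powers of Frobenius. Closer in outline to this note is \cite[\S2]{OAI}, which studies the power series vanishing on a group of points of a power of a Honda formal group. It proceeds through a Frobenius separation lemma, the smoothness of reduced formal subgroups and the isogeny theory of $p$-divisible groups. These last three works apply to situations that we do not consider.

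All these arguments involve estimates along a sequence of powers $p^r$ with $r\to\infty$. Here one value of $r$ suffices. For a character $\chi$ of $\cO_F$, the exact identity
\[
\chi\bigl((1+p^ra)x\bigr)=\chi(x)\,\chi(p^rax)
\]
shows that the linear span of the orbit of $\chi$ under $1+p^r\cO_F$ is $\chi$ times an \emph{algebra} of functions, and in an algebra one can interpolate. Derivations, determinants, control theorems and formal groups are then unnecessary. So is the reduction to invariant prime ideals, and the ramification of $F$ plays no role.

Each of the two ingredients has precedents. Testing an invariant ideal at a point over a valued field (Lemma \ref{lem-point}) is a standard device, used recently for Lubin--Tate rings in \cite[Lemma 2.1]{Ma} and \cite{OAI}. The approximation step (Proposition \ref{prop-approx}) is a special case of the ultrametric Stone--Weierstrass theorem of Dieudonn\'e and Kaplansky \cite{Die,Kap}, and we use it as in the classical proof that a measure is determined by its Fourier transform. We prove this case directly, so that only textbook algebra is assumed. The contribution of this note is the observation that these two ingredients already give Theorem \ref{thm-intro}; we have not found it in the literature.

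\medskip

\emph{Notation.} We write $\cO=\cO_F$, and identify $U$ with $\cO$ and $\Gamma$ with $1+p\cO$. Put
\[
A=E[[U]]=\varprojlim_m E[\cO/p^m\cO],
\]
where $E$ is discrete, and let $[x]\in A$ be the image of $x\in\cO$. The elements $[x]$ span a dense $E$-subspace of $A$. The group $\Gamma$ acts on $A$ by continuous $E$-algebra automorphisms, with $\gamma[x]=[\gamma x]$. Recall that a $\Z_p$-basis $x_1,\dots,x_n$ of $\cO$ gives a topological isomorphism $E[[X_1,\dots,X_n]]\simeq A$, $X_i\mapsto[x_i]-1$. Thus $A$ is a complete noetherian local ring, its maximal ideal $\m$ is generated by the elements $[x]-1$, and its topology is the $\m$-adic one.

A \emph{ball} is a coset $V=x_0+p^m\cO\subset\cO$. For $\mu\in A$, let $\mu(V)\in E$ be the coefficient of $V$ in the image of $\mu$ in $E[\cO/p^m\cO]$. The map $\mu\mapsto\mu(V)$ is continuous and $E$-linear, and it sends $[x]$ to $\one_V(x)$, where $\one_V$ is the indicator function of $V$. By the definition of $A$, we have $\mu=0$ if $\mu(V)=0$ for every ball $V$.

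A \emph{valued field} is a field $K$ with an ultrametric absolute value. We write $\cO_K=\{c:|c|\le1\}$ and $\m_K=\{c:|c|<1\}$. The ideal $\m_K$ is both open and closed in $K$.

\section{A little ultrametric algebra}

The two parts of this section are independent, and neither involves $\Gamma$.

\subsection{A zero of a non-open ideal}

\begin{lem}\label{lem-point}
Let $I$ be a non-open ideal of $A$. There exist a valued field $K\supset E$, whose absolute value is trivial on $E$, and a continuous $E$-algebra homomorphism $\theta:A\to K$ such that
\[
\theta(I)=0\qquad\text{and}\qquad 0\neq\theta(\m)\subset\m_K.
\]
\end{lem}

\begin{proof}
As $I$ contains no power of $\m$, we have $\dim A/I\ge1$. Choose a prime $\p\supset I$ such that $R=A/\p$ has dimension one, and a nonzero element $t\in\m R$. Then $\m^NR\subset tR$ for some $N\ge1$, so $R/tR$ is finite-dimensional over $E$. Since $R$ is complete and $t$ is not nilpotent, $R$ contains the power series ring $E[[t]]$. Lifts of a basis of $R/tR$ generate $R$ as an $E[[t]]$-module, by successive approximation modulo the powers of $t$.

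The fraction field $K$ of $R$ is therefore finite over $E((t))$. Extend a $t$-adic absolute value of $E((t))$ to $K$, and let $\theta$ be the composite $A\to R\subset K$. Then $\theta(I)=0$ and $t\in\theta(\m)$. As $R$ is integral over $E[[t]]$, it lies in $\cO_K$, so $|\theta(\mu)|\le|t|^j$ for all $\mu\in\m^{Nj}$. Hence $\theta$ is continuous and $\theta(\m)\subset\m_K$.
\end{proof}

\subsection{The dilates of a character}

Let $K$ be a valued field and $\psi:(\cO,+)\to K^\times$ a continuous character \emph{with infinite image}. Let $B$ be the $K$-linear span of the functions $x\mapsto\psi(ax)$ on $\cO$, for $a\in\cO$. The identities
\[
\psi(ax)\psi(bx)=\psi((a+b)x),\qquad \psi(a(bx+c))=\psi(ac)\psi(abx)
\]
show that $B$ is a $K$-algebra containing the constants, and that it is stable under the substitutions $x\mapsto bx+c$ with $b,c\in\cO$.

\begin{lem}\label{lem-sep}
For $y\neq z$ in $\cO$, there exists $g\in B$ with values in $\cO_K$ such that $g(y)=0$ and $g(z)=1$.
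\end{lem}

\begin{proof}
Let $S\subset\cO$ be a set of representatives for the finite group $\cO/(z-y)\cO$. The function
\[
h(x)=\prod_{s\in S}\bigl(\psi(x)-\psi(s)\bigr)
\]
belongs to $B$ and vanishes on $S$. It is nonzero because $\psi$ has infinite image. By compactness, $|h|$ attains its maximum at some $w\in\cO$. Write $w=s+b(z-y)$ with $s\in S$ and $b\in\cO$, and take
\[
g(x)=h\bigl(s+b(x-y)\bigr)/h(w).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-approx}
For every ball $V$, there exists $f\in B$ such that $f(x)-\one_V(x)\in\m_K$ for all $x\in\cO$.
\end{prop}

\begin{proof}
Put $k=\cO_K/\m_K$. For each $g\in B$ with values in $\cO_K$, the reduction $\bar g:\cO\to k$ is locally constant. By Lemma \ref{lem-sep}, the open sets $\{(y,z):\bar g(y)\neq\bar g(z)\}$ cover the compact space $V\times(\cO\setminus V)$. Let $g_1,\dots,g_l$ give a finite subcover. The map $(\bar g_1,\dots,\bar g_l):\cO\to k^l$ then sends $V$ and $\cO\setminus V$ to disjoint finite sets. By Lagrange interpolation, some polynomial over $k$ equals $1$ on the first set and $0$ on the second. Lift it to $P\in\cO_K[T_1,\dots,T_l]$ and take $f=P(g_1,\dots,g_l)$.
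\end{proof}

\section{The main result}

We prove Theorem \ref{thm-intro} in the following equivalent form.

\begin{thm}\label{thm-main}
Let $r\ge1$, and let $I$ be a non-open ideal of $A$ that is stable under $1+p^r\cO$. Then $I=0$.
\end{thm}

\begin{proof}
Take $\theta:A\to K$ as in Lemma \ref{lem-point} and put $\chi(x)=\theta([x])$. This is a continuous character $\cO\to1+\m_K$. Since the elements $[x]-1$ generate $\m$, there is an $x_0$ with $\chi(x_0)=1+\epsilon$ and $0<|\epsilon|<1$. The values $\chi(p^jx_0)=1+\epsilon^{p^j}$ are pairwise distinct, so the character $\psi(x)=\chi(p^rx)$ has infinite image.

Fix a ball $V$. Proposition \ref{prop-approx} gives finitely many $c_i\in K$ and $a_i\in\cO$ such that
\[
\sum_i c_i\,\chi(p^ra_ix)\equiv\one_V(x)\pmod{\m_K}\qquad\text{for all }x\in\cO.
\]
Put $\gamma_i=1+p^ra_i$ and define a continuous $E$-linear map
\[
L:A\to K,\qquad L(\mu)=\sum_i c_i\,\theta(\gamma_i\mu).
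\]
It vanishes on $I$, because $\gamma_iI\subset I$ and $\theta(I)=0$. On the other hand, since $\chi(x)\in1+\m_K$,
\[
L([x])=\chi(x)\sum_i c_i\,\chi(p^ra_ix)\equiv\one_V(x)\pmod{\m_K}.
\]
In other words, the relation
\begin{equation}\label{eq-key}
L(\mu)-\mu(V)\in\m_K
\end{equation}
holds for every $\mu=[x]$. As $\m_K$ is a closed $E$-subspace of $K$, it holds for every $\mu\in A$, by linearity and continuity.

For $\mu\in I$, relation \eqref{eq-key} gives $\mu(V)\in E\cap\m_K=0$. The ball $V$ was arbitrary, so $\mu=0$.
\end{proof}

\section{Applications}

For completeness we recall two consequences. Both are due to Hu, Morra and Schraen \cite[\S4]{HMS}, and the deductions are essentially theirs.

\begin{cor}
Every infinite-dimensional irreducible smooth $E$-representation $\pi$ of $\GL_2(F)$ is a faithful $E[[U]]$-module.
\end{cor}

\begin{proof}
Suppose that the annihilator of $\pi$ is nonzero. Being $\Gamma$-stable, it is open by Theorem \ref{thm-main}, so some nontrivial element of $U$ acts trivially. The nontrivial unipotent matrices are all conjugate in $\GL_2(F)$ and generate $\SL_2(F)$. Thus $\pi$ comes, through the determinant, from an irreducible smooth representation of $F^\times$. The stabilizer $H\subset F^\times$ of a nonzero vector is open and acts trivially on $\pi$. Hence $\pi$ is a simple module over the finitely generated commutative $E$-algebra $E[F^\times/H]$. By the Nullstellensatz it is finite-dimensional, a contradiction.
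\end{proof}

\begin{cor}
A finitely generated torsion $E[[U]]$-module with a semilinear action of $\Gamma$ has finite length.
\end{cor}

\begin{proof}
Its annihilator is nonzero and $\Gamma$-stable, so it contains a power of $\m$ by Theorem \ref{thm-main}.
\end{proof}

\end{document}
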